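\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal D}
\newcommand{\hA}{\widehat A}
\newcommand{\hU}{\widehat U}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Obs}{Obs}

\begin{document}

\title[The obstruction to extensions of $A$ by $G$]{A short proof of the obstruction theorem for extensions of semilattices of groups by groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dokuchaev, Khrypchenko and Makuta proved that a partial abstract kernel $(A,G,\psi)$ is realized by an admissible extension exactly when its obstruction in $H^3(G,C(A))$ vanishes, and that the realizations are then counted by $H^2(G,C(A))$. We give a short, self-contained proof of both statements. Multipliers and order-preserving transversals are handled inside one inverse monoid, the Schein completion, and the obstruction is read off as the associator of a crossed product.
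\end{abstract}

\maketitle

\section*{Introduction}

Eilenberg and Mac Lane \cite{EM1} (see also \cite[IV.8]{Mac}) attached to an abstract kernel of groups a class in the third cohomology group, which vanishes if and only if the kernel comes from an extension. There are analogues for inverse semigroups \cite{Lausch} and for groupoids \cite{MOW}. The partial group cohomology of Dokuchaev and Khrypchenko \cite{DK} led them to the admissible extensions of a semilattice of groups $A$ by a group $G$ \cite{DK2}, and to a multiplier-valued cohomology which classifies these extensions for commutative $A$ \cite{DK3}. The non-commutative case was settled by Dokuchaev, Khrypchenko and Makuta \cite{DKM}, who later studied the third cohomology by means of crossed modules \cite{DKM2}.

Our purpose is to give a simpler proof of the two theorems of \cite{DKM}, with no additional hypothesis. The original argument carries Mac Lane's calculations over to multipliers and partial isomorphisms living on different ideals, and it reaches the extensions through the theory of twisted modules over inverse semigroups developed in \cite{DK2,DK3}. Two observations let us dispense with both parts. First, an invertible multiplier and a homogeneous piece of an order-preserving transversal are the same kind of object, namely a subset of the extension which we call a section. Sections multiply as subsets, and partial isomorphisms act on the sections of $A$ by everywhere defined endomorphisms. Second, the crossed product can be formed before it is known to be associative, and the obstruction is its associator. This one formula gives the cocycle identity, the independence of the representatives and the associativity of the required extension.

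Neither tool is new. The monoid of sections is the completion introduced by Schein \cite{Schein}, who also related it to translational hulls (see \cite[1.4]{Lawson} for a textbook account). The reading of a $3$-cocycle as an associator goes back to \cite{EM2}. It is used for graded rings in \cite{CG} and for unital partial actions on rings in \cite{DPPR,DR}, and the comparison of five bracketings is Mac Lane's pentagon. The use of factor systems, with the formulas for the obstruction and for a change of representatives, is classical and is shared with \cite{DKM}. From \cite{DK2,DK3,DKM} we take only the setting recalled in Subsection~\ref{sec:notions}.

Section~\ref{sec:prelim} introduces sections and expresses multipliers and admissibility in terms of them. In Section~\ref{sec:main} we construct the obstruction and match the extensions with the associative products (Proposition~\ref{prop:ext}). The existence criterion (Theorem~\ref{thm:exist}) and the classification (Theorem~\ref{thm:class}) then follow together.

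\section{Preliminaries}\label{sec:prelim}

\subsection{Abstract kernels, extensions and cohomology}\label{sec:notions}

Throughout, $G$ is a group and $A$ is a semilattice of groups, that is, an inverse semigroup whose set of idempotents $E$ is central. In any inverse semigroup we write $r(u)=uu^{-1}$, so $A$ is the union of the groups $A_e=\{a\mid r(a)=e\}$. Ideals are two-sided and non-empty. The ideals of $A$ are the unions of the $A_e$ over the ideals of $E$, and $IJ=I\cap J$. The center $C(A)$ is a semilattice of abelian groups containing $E$. Moreover $C(I)=I\cap C(A)$, since $ca=c(r(c)a)=(r(c)a)c=ac$ for $c\in C(I)$ and $a\in A$.

A \emph{multiplier} $w$ of an ideal $I$ consists of two maps $a\mapsto wa$ and $a\mapsto aw$ of $I$ to itself with $w(ab)=(wa)b$, $(ab)w=a(bw)$ and $a(wb)=(aw)b$. Let $\Sigma(A)$ be the inverse monoid of isomorphisms between ideals of $A$. Write $\f\sim\f'$ if $\f$ and $\f'$ have the same domain and range and $\f'(a)=w\f(a)w^{-1}$ for some invertible multiplier $w$ of $\ran\f$. This is a congruence (see Remark~\ref{rem:sim}), and the quotient is denoted by $\varsigma(A)$. An \emph{abstract kernel} $(A,G,\psi)$ is given by a map $\psi:G\to\varsigma(A)$ with $\psi(1)=1$ and
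\[
\psi(g^{-1})\psi(g)\psi(h)=\psi(g^{-1})\psi(gh),\qquad \psi(g)\psi(h)\psi(h^{-1})=\psi(gh)\psi(h^{-1}).
\]

An \emph{extension} of $A$ by $G$ is an inverse semigroup $U\supseteq A$ with an epimorphism $j:U\to G$ such that $j^{-1}(1)=A$. We put $U_g=j^{-1}(g)$ and note that $E(U)=E$. An \emph{equivalence} of extensions is an isomorphism which fixes $A$ pointwise and commutes with the maps to $G$. The map $j$ factors through an idempotent-separating epimorphism $\pi:U\to S$ with $\pi^{-1}(E(S))=A$ \cite{DK2}. The extension is \emph{admissible} if $\pi$ has an order-preserving transversal, that is, an order-preserving $\rho:S\to U$ with $\pi\rho=\id_S$ and $\rho(E(S))\subseteq E$. It then \emph{realizes} $\psi$ if, for each $g$, the class $\psi(g)$ contains the partial map
\begin{equation}\label{eq:kernel}
a\mapsto uau^{-1},\quad\text{where }u\in\rho(S)\cap U_g\text{ and }u^{-1}u=r(a).
\end{equation}

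Finally, a \emph{partial action} of $G$ on a semilattice of abelian groups $C$ is a family of isomorphisms of ideals $\theta_g:C_{g^{-1}}\to C_g$ such that $\theta_1=\id_C$, $\theta_g(C_{g^{-1}}C_h)=C_gC_{gh}$ and $\theta_g\theta_h=\theta_{gh}$ on $C_{h^{-1}}C_{h^{-1}g^{-1}}$. It makes $C$ a \emph{partial $G$-module}. For $n\ge1$, an \emph{$n$-cochain} $f$ assigns to $(g_1,\dots,g_n)$ an invertible multiplier of $C_{g_1}C_{g_1g_2}\cdots C_{g_1\cdots g_n}$. The groups $H^n(G,C)=Z^n/B^n$ of \cite{DK3} are defined by the coboundary
\begin{multline}\label{eq:delta}
(\delta f)(g_1,\dots,g_{n+1})=\theta_{g_1}(f(g_2,\dots,g_{n+1}))\\
\cdot\prod_{i=1}^nf(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})^{(-1)^i}\cdot f(g_1,\dots,g_n)^{(-1)^{n+1}}.
\end{multline}
Here all factors are restricted to the ideal attached to $(g_1,\dots,g_{n+1})$, and $\theta_g(w)$ is the transported multiplier $a\mapsto\theta_g(w\theta_g^{-1}(a))$.

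\subsection{Sections}

Let $U$ be an extension of $A$ by a group. We allow the trivial group, for which $U=A$. Observe that $Et=tE$ for every subset $t$ of $U$.

\begin{defn}
A \emph{section} of $U$ of \emph{degree} $g$ is a non-empty subset $t\subseteq U_g$ such that $Et\subseteq t$ and $r$ is injective on $t$. The ideal $r(t)$ of $E$ is its \emph{support}.
\end{defn}

The first lemma is Schein's \cite{Schein}; we include the proof.

\begin{lem}\label{lem:schein}
Under the product and inversion of subsets, the sections form an inverse monoid $\hU$. Its idempotents are the ideals of $E$, and $tt^{-1}$ is the support of $t$. The map $u\mapsto Eu$ embeds $U$ into $\hU$, and its image consists of the sections whose support is a principal ideal.
\end{lem}

\begin{proof}
If $u,v$ lie in a section $t$, then $r(v)u$ and $r(u)v$ lie in $t$ and have the same image under $r$. So they are one element $z$. Hence $u^{-1}v=z^{-1}z$ and, as $uv^{-1}\in A$ commutes with $E$, also $uv^{-1}=zz^{-1}$. Thus $tt^{-1}=r(t)$ and
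\[
Et\subseteq t,\qquad t^{-1}t\subseteq E,\qquad tt^{-1}\subseteq E.
\]
Conversely, a non-empty set $t$ with these properties is a section: $j$ is constant on it, and $r(u)=r(v)$ gives $u=v(v^{-1}u)\le v$ and likewise $v\le u$. The three properties pass to inverses and products, and they give $tt^{-1}t=t$. If $t^2=t$, then $t^{-1}=(t^{-1}t)(tt^{-1})\subseteq E$. So $\hU$ is a regular monoid, with identity $E$, whose idempotents are the ideals of $E$. These commute, so $\hU$ is inverse.

The section $Eu$ has greatest element $u$ and support $Er(u)$, and $Eu\cdot Ev=Euv$. Conversely, if $u\in t$ and $r(t)=Er(u)$, then every $v\in t$ equals $r(u)v=r(v)u$, so $t=Eu$.
\end{proof}

We identify $u$ with $Eu$. The last sentence of the proof, applied to the section $r(u)t$, shows that in $\hU$
\begin{equation}\label{eq:value}
r(u)t=u\quad\text{for all }u\in t.
\end{equation}
The sections of degree $1$ form $\hA$. Its idempotents are central, so $\hA$ is again a semilattice of groups. For an ideal $I$ of $A$ we put $1_I=E\cap I$ and denote by $\hA_I$ the group component with identity $1_I$. Note that $m1_I=m\cap I$ for $m\in\hA$. The word \emph{central} will always mean central in $\hA$.

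\begin{lem}\label{lem:mult}
Let $I$ be an ideal of $A$.
\begin{enumerate}
\item The product of $\hA$ identifies $\hA_I$ with the group of invertible multipliers of $I$.
\item An element $m\in\hA_I$ is central if and only if it commutes with all elements of $I$, and if and only if $m\subseteq C(A)$. Hence the central elements in $\hA_I$ are the invertible multipliers of $C(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $m\in\hA_I$ and $a\in I$, the sections $ma$ and $am$ have support $Er(a)$, so they are elements of $I$. Thus $m$ acts as an invertible multiplier, which determines $m=\{me\mid e\in1_I\}$ by \eqref{eq:value}. Conversely, let $w$ be an invertible multiplier and $e\in 1_I$. Then
\[
we=(we)e=e(we)=(ew)e=e(ew)=ew,\qquad (we)(w^{-1}e)=w(w^{-1}e)=e,
\]
whence $we\in A_e$. Since $f(we)=w(ef)$ for $f\in E$, the set $m=\{we\mid e\in1_I\}$ belongs to $\hA_I$. Finally, $wa=(wr(a))a=ma$ and $aw=a(r(a)w)=am$.

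(ii) If $m$ commutes with the elements of $I$, then $(me)a=m(ea)=(ea)m=a(me)$ for $e\in1_I$ and $a\in A$, so $m\subseteq C(A)$. A subset of $C(A)$ commutes with every subset of $A$. The last claim is (i) applied to $C(A)$.
\end{proof}

For $t\in\hU$, let $\mu(t)$ be the map $a\mapsto tat^{-1}$ on the ideal $\{a\in A\mid r(a)\in t^{-1}t\}$. By \eqref{eq:value} for $t^{-1}$,
\begin{equation}\label{eq:mu}
\mu(t)(a)=uau^{-1},\quad\text{where }u\in t\text{ and }u^{-1}u=r(a).
\end{equation}
Thus $\mu(t)$ is an isomorphism onto the ideal with idempotents $r(t)$, its inverse is $\mu(t^{-1})$, and $\mu:\hU\to\Sigma(A)$ is a homomorphism. Lemma~\ref{lem:mult}(ii) gives the following cancellation rule. If $m,n\in\hA_I$ and $\f\in\Sigma(A)$ with $I\subseteq\ran\f$, then
\begin{equation}\label{eq:cancel}
\mu(m)\f=\mu(n)\f\iff\mu(mn^{-1})=\id_I\iff mn^{-1}\text{ is central}.
\end{equation}

For $\f\in\Sigma(A)$ and \emph{any} $m\in\hA$, define $\f(m)$ to be the image of the set $m\cap\dom\f$ under $\f$. For $a\in\dom\f$ the symbol $\f(a)$ keeps its meaning.

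\begin{lem}\label{lem:action}
This is an action of $\Sigma(A)$ on $\hA$ by endomorphisms which send central elements to central elements. For $t\in\hU$ and $m\in\hA$,
\begin{equation}\label{eq:conj}
\mu(t)(m)=tmt^{-1},\qquad \f\mu(m)=\mu(\f(m))\f.
\end{equation}
\end{lem}

\begin{proof}
Intersecting with $\dom\f$ is multiplication by a central idempotent. The isomorphism $\f$ carries the sections contained in $\dom\f$ multiplicatively to those contained in $\ran\f$, and it carries $C(\dom\f)$ to $C(\ran\f)$. Taking images respects composition. This proves the first assertion.

The section $tmt^{-1}=t(m\cap\dom\mu(t))t^{-1}$ is the union of the sets $E\mu(t)(a)$ over $a\in m\cap\dom\mu(t)$, so it equals $\mu(t)(m)$. If $m\in\hA_I$, both sides of the second formula have domain $I\cap\dom\f$ and send $a$ to $\f(m)\f(a)\f(m)^{-1}$.
\end{proof}

\begin{rem}\label{rem:sim}
In this language, restricting a multiplier to a smaller ideal $J$ is multiplying it by $1_J$. The transport of $m$ along $\f$ is $\f(m)$, because $\f(m)\f(a)=\f(ma)$. The class of $\f$ in $\varsigma(A)$ is $\{\mu(m)\f\mid m\in\hA_{\ran\f}\}$. In particular $\sim$ is a congruence, since $\alpha\mu(m)\f=\mu(\alpha(m))\alpha\f$ and $\mu(m)\f\alpha=\mu(m1_{\ran\f\alpha})\f\alpha$.
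\end{rem}

\subsection{Frames}

Now let $U$ be an extension of $A$ by $G$.

\begin{defn}
A \emph{frame} of $U$ is a family $t=(t_g)_{g\in G}$ in which $t_g$ is a section of degree $g$ with support $r(U_g)$.
\end{defn}

\begin{lem}\label{lem:frame}
\leavevmode
\begin{enumerate}
\item The rule $t_g=\rho(S)\cap U_g$ is a bijection between the order-preserving transversals $\rho$ and the frames $t$ with $t_1=E$.
\item If $t$ is a frame, then every section $s$ of degree $g$ equals $mt_g$ for a unique $m\in\hA$ with $r(m)\subseteq r(t_g)$. Moreover, $r(m)=r(s)$ and $t_g^{-1}t_g=r(U_{g^{-1}})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\pi(u)=\pi(v)$, then $j(u)=j(v)$ and $r(u)=r(v)$. Conversely, these two equalities give $u=v(v^{-1}u)$ with $v^{-1}u\in A$, so $\pi(u)\le\pi(v)$, and equality follows by symmetry. Hence the images of transversals are the sets $T\supseteq E$ for which each $r:T\cap U_g\to r(U_g)$ is bijective. The transversal preserves the order if and only if $\rho\pi(eu)\le u$ for all $e\in E$ and $u\in T$. An element below $u$ is determined by its image under $r$, so this says that $\rho\pi(eu)=eu$, that is, $ET\subseteq T$.

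(ii) We have $s=t_g(t_g^{-1}s)$, and $t_g^{-1}s\in\hA$ commutes with $t_g^{-1}t_g$. Therefore $st_g^{-1}t_g=s$. Thus $m=st_g^{-1}$ satisfies $s=mt_g$ and $r(m)=r(s)$, and it is clearly the only possible choice. Taking $s=u\in U_g$ gives $u^{-1}u\in t_g^{-1}t_g$, which proves the last equality.
\end{proof}

By (ii), the frames are obtained from any one of them by multiplying each $t_g$ on the left by an element of $\hA$ with the same support. So the class of $\mu(t_g)$ does not depend on the frame. Comparing \eqref{eq:kernel} with \eqref{eq:mu}, we conclude that \emph{$U$ is admissible and realizes $\psi$ if and only if it has a frame with $\mu(t_g)\in\psi(g)$ for all $g$.} This property is visibly preserved by equivalences.

\section{Extensions with a given abstract kernel}\label{sec:main}

Fix an abstract kernel $(A,G,\psi)$. Let $\D_g$ be the common range of the members of $\psi(g)$, and put $1_g=1_{\D_g}$. We write $\hA(g_1,\dots,g_n)$ for the group component of $\hA$ with identity $1_{g_1}1_{g_1g_2}\cdots1_{g_1\cdots g_n}$.

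\subsection{Factor systems and the action on the center}

The axioms for $\psi$ give $\psi(g^{-1})=\psi(g)^{-1}$ and $\psi(g)\psi(h)=\psi(g)\psi(g)^{-1}\psi(gh)$. So, for any representatives $\theta_g\in\psi(g)$, we have $\dom\theta_g=\D_{g^{-1}}$ and $\theta_g\theta_h\sim\id_{\D_g}\theta_{gh}$. Hence there are $w_{g,h}\in\hA(g,h)$ with
\begin{equation}\label{eq:factor}
\theta_g\theta_h=\mu(w_{g,h})\theta_{gh}.
\end{equation}
We call any such pair $(\theta,w)$ a \emph{factor system}. Comparing the ranges in \eqref{eq:factor}, we get
\begin{equation}\label{eq:ranges}
\theta_g(\D_{g^{-1}}\D_h)=\D_g\D_{gh},\quad\text{that is,}\quad\theta_g(1_h)=1_g1_{gh}.
\end{equation}

\begin{lem}\label{lem:center}
The restrictions $\tilde\theta_g:C(\D_{g^{-1}})\to C(\D_g)$ depend only on $\psi$ and form a partial action on $C(A)$. Its group $C^n$ of $n$-cochains consists of the functions with central values $f(g_1,\dots,g_n)\in\hA(g_1,\dots,g_n)$, and $\delta$ is given by \eqref{eq:delta}, evaluated in $\hA$.
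\end{lem}

\begin{proof}
Each $\mu(m)$, $m\in\hA$, fixes the elements of $C(A)$ in its domain. So $\tilde\theta_g$ does not depend on the representative, and $\tilde\theta_1=\id$. The other two axioms follow from \eqref{eq:ranges} and \eqref{eq:factor}. The second sentence follows from Lemma~\ref{lem:mult}(ii) and Remark~\ref{rem:sim}.
\end{proof}

\subsection{The obstruction as an associator}

Given a factor system, equip the set $X(\theta,w)=\{(m,g)\mid g\in G,\ m\in\hA1_g\}$ with the possibly non-associative product
\[
(m,g)(n,h)=(m\theta_g(n)w_{g,h},gh).
\]
We say that $(m,g)$ has degree $g$, and we let $\hA$ act by $n\cdot(m,g)=(nm,g)$. If $c$ is central and $x$ has degree $g$, then
\begin{equation}\label{eq:scalars}
(c\cdot x)y=c\cdot xy,\qquad x(c\cdot y)=\theta_g(c)\cdot xy.
\end{equation}

\begin{lem}\label{lem:assoc}
There is a unique $\beta=\beta(\theta,w)\in C^3$ such that
\begin{equation}\label{eq:beta}
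\theta_g(w_{h,k})w_{g,hk}=\beta(g,h,k)w_{g,h}w_{gh,k}.
\end{equation}
It is also the unique cochain such that, for all $x,y,z\in X(\theta,w)$ of degrees $g,h,k$,
\begin{equation}\label{eq:assoc}
x(yz)=\beta(g,h,k)\cdot(xy)z.
\end{equation}
\end{lem}

\begin{proof}
Put $L=\theta_g(w_{h,k})w_{g,hk}$ and $R=w_{g,h}w_{gh,k}$. Both lie in $\hA(g,h,k)$ by \eqref{eq:ranges}. By \eqref{eq:factor} and \eqref{eq:conj}, $\mu(L)\theta_{ghk}=\theta_g\theta_h\theta_k=\mu(R)\theta_{ghk}$. So $\beta(g,h,k)=LR^{-1}$ is central by \eqref{eq:cancel}.

Let $x=(m,g)$, $y=(n,h)$ and $z=(p,k)$. Since $w_{g,h}\theta_{gh}(p)=\theta_g\theta_h(p)w_{g,h}$, we have
\[
x(yz)=(qL,ghk),\qquad(xy)z=(qR,ghk),\qquad\text{where }q=m\,\theta_g(n)\,\theta_g\theta_h(p).
\]
This proves \eqref{eq:assoc}. For $m=1_g$, $n=1_h$ and $p=1_k$, formula \eqref{eq:assoc} reduces to \eqref{eq:beta}.
\end{proof}

Equation \eqref{eq:beta} is the definition of the \emph{obstruction} in \cite{DKM}.

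\begin{lem}\label{lem:obs}
Let $(\theta,w)$ be a factor system with obstruction $\beta$.
\begin{enumerate}
\item $\beta\in Z^3$.
\item The factor systems with the same $\theta$ are the pairs $(\theta,vw)$ with $v\in C^2$, and $\beta(\theta,vw)=(\delta v)\beta$.
\item Any other representatives $\theta'_g\in\psi(g)$ belong to a factor system with obstruction $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_1,x_2,x_3,x_4$ be $(1_g,g),(1_h,h),(1_k,k),(1_l,l)$. Using \eqref{eq:assoc} and \eqref{eq:scalars}, pass from $x_1(x_2(x_3x_4))$ to $y=((x_1x_2)x_3)x_4$, once through $(x_1x_2)(x_3x_4)$ and once through $x_1((x_2x_3)x_4)$ and $(x_1(x_2x_3))x_4$. This gives
\[
\beta(g,h,kl)\beta(gh,k,l)\cdot y=\theta_g(\beta(h,k,l))\beta(g,hk,l)\beta(g,h,k)\cdot y.
\]
The two coefficients and the first coordinate $w_{g,h}w_{gh,k}w_{ghk,l}$ of $y$ lie in the group $\hA(g,h,k,l)$. So the coefficients are equal, which means that $\delta\beta$ is trivial.

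(ii) The first claim is \eqref{eq:cancel}. For the second, substitute $vw$ into \eqref{eq:beta} and collect the central factors.

(iii) Write $\theta'_g=\mu(\ve_g)\theta_g$ with $\ve_g\in\hA(g)$, and put $w'_{g,h}=\ve_g\theta_g(\ve_h)w_{g,h}\ve_{gh}^{-1}$. By \eqref{eq:conj}, $(\theta',w')$ is a factor system. Since
\[
m\theta'_g(n)w'_{g,h}\ve_{gh}=m\ve_g\theta_g(n\ve_h)w_{g,h},
\]
the bijection $(m,g)\mapsto(m\ve_g,g)$ from $X(\theta',w')$ to $X(\theta,w)$ preserves products. It also preserves degrees and the action of $\hA$, so \eqref{eq:assoc} holds in $X(\theta',w')$ with the same $\beta$.
\end{proof}

Thus the class $\Obs(A,G,\psi)=[\beta]\in H^3(G,C(A))$ is well defined.

\subsection{Existence and classification of extensions}

Fix representatives $\theta_g\in\psi(g)$ with $\theta_1=\id_A$. Let $W$ be the set of those $w$ for which $(\theta,w)$ is a factor system with trivial $\beta$. By Lemma~\ref{lem:assoc}, these are the $w$ which make $X(\theta,w)$ associative. By Lemma~\ref{lem:obs}(ii), the group $Z^2$ acts on $W$ by multiplication.

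\begin{prop}\label{prop:ext}
The equivalence classes of admissible extensions realizing $\psi$ are in bijection with the $B^2$-orbits in $W$.
\end{prop}

\begin{proof}
\emph{The orbit of an extension.} Let $U$ realize $\psi$. Call a frame $t$ \emph{adapted} if $\mu(t_g)=\theta_g$ for all $g$. Since $\mu(\ve_gt_g)=\mu(\ve_g)\mu(t_g)$, adapted frames exist, and by \eqref{eq:cancel} they are the families $(\ve_gt_g)$, where $t$ is one of them and $\ve\in C^1$.

For an adapted frame, \eqref{eq:conj} gives $t_gm=\theta_g(m)t_g$ for all $m\in\hA$, and $t_gt_h$ has support $\theta_g(1_h)=1_g1_{gh}$. By Lemma~\ref{lem:frame}(ii),
\begin{equation}\label{eq:tt}
t_gt_h=w_{g,h}t_{gh}
\end{equation}
for a unique $w_{g,h}\in\hA(g,h)$. Applying $\mu$ yields \eqref{eq:factor}. By the same lemma, $(m,g)\mapsto mt_g$ is an isomorphism $X(\theta,w)\to\hU$, so $w\in W$. Replacing $t$ by $(\ve_gt_g)$ multiplies $w_{g,h}$ by $\ve_g\theta_g(\ve_h)\ve_{gh}^{-1}=(\delta\ve)(g,h)$. Hence the adapted frames of $U$ produce exactly one full $B^2$-orbit. Equivalent extensions clearly produce the same orbit.

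\emph{Injectivity.} If $U$ and $U'$ produce the same orbit, choose adapted frames $t$ and $t'$ with the same $w$. Then $mt_g\mapsto mt'_g$ is an isomorphism $\hU\to\hU'$. It preserves degrees and supports, so it maps $U$ onto $U'$ by Lemma~\ref{lem:schein}. It fixes $A$, because $t_1=w_{1,1}=t'_1$ by \eqref{eq:tt}. So it restricts to an equivalence.

\emph{Surjectivity.} Let $w\in W$. By \eqref{eq:factor}, $w_{1,1}$ is central. Multiplying $w$ by $\delta\ve$, where $\ve_1=w_{1,1}^{-1}$ and $\ve_g=1_g$ for $g\ne1$, we may assume that $w_{1,1}=1$. Then \eqref{eq:beta} for $(1,1,g)$ and $(g,1,1)$ gives $w_{1,g}=w_{g,1}=1_g$. Put
\[
U=\{(a,g)\mid g\in G,\ a\in\D_g\}\subseteq X(\theta,w),\qquad j(a,g)=g.
\]
This is a subsemigroup, since $a\theta_g(b)=\theta_g(\theta_g^{-1}(a)b)\in\D_g\D_{gh}$ for $a\in\D_g$ and $b\in\D_h$. We identify $A$ with $j^{-1}(1)$ by $a\mapsto(a,1)$.

Let $x=(a,g)\in U$, $e=r(a)$ and $y=(\theta_g^{-1}(e),g^{-1})$. Then $c=xy=aw_{g,g^{-1}}$ lies in $A_e$, so $x(yc^{-1})=e$ and $ex=x$. Thus $U$ is regular. Its idempotents lie in $A$ and therefore commute, so $U$ is inverse, and $r(x)=e$. Consequently $U$ is an extension, and the sets $t_g=\{(e,g)\mid e\in1_g\}$ form a frame.

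By Lemma~\ref{lem:frame}(ii), $\mu(t_g)$ has domain $\D_{g^{-1}}$. For $a$ in this ideal we have $(e,g)a=\theta_g(a)(e,g)$ for all $e\in1_g$, so $\mu(t_g)=\theta_g$. Hence $U$ is admissible and realizes $\psi$, and $t$ is adapted. Finally, for each $e\in1_g1_{gh}$, the sections $t_gt_h$ and $w_{g,h}t_{gh}$ both contain $(e,g)(\theta_g^{-1}(e),h)=(ew_{g,h},gh)$. Both have support $1_g1_{gh}$, so they coincide. Thus $U$ produces the orbit of $w$.
\end{proof}

We can now deduce the two theorems of \cite{DKM}.

\begin{thrm}\label{thm:exist}
Let $(A,G,\psi)$ be an abstract kernel. The maps $\tilde\theta_g$ make $C(A)$ a partial $G$-module which depends only on $\psi$. The obstructions of all factor systems are partial $3$-cocycles and represent one class $\Obs(A,G,\psi)\in H^3(G,C(A))$. This class is trivial if and only if $\psi$ is realized by an admissible extension.
\end{thrm}

\begin{proof}
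The first two assertions are Lemmas~\ref{lem:center} and~\ref{lem:obs}. By Lemma~\ref{lem:obs}(ii), the obstructions $\beta(\theta,w)$ for our fixed $\theta$ fill the whole class $\Obs(A,G,\psi)$. So this class is trivial if and only if $W\neq\emptyset$, and Proposition~\ref{prop:ext} applies.
\end{proof}

\begin{thrm}\label{thm:class}
If $\psi$ is realized by an admissible extension, then $H^2(G,C(A))$ acts freely and transitively on the set of equivalence classes of admissible extensions realizing $\psi$. In particular, this set is in bijection with $H^2(G,C(A))$.
\end{thrm}

\begin{proof}
By Lemma~\ref{lem:obs}(ii), $Z^2$ acts freely and transitively on the non-empty set $W$. Hence $Z^2/B^2$ acts freely and transitively on its $B^2$-orbits, which are the equivalence classes by Proposition~\ref{prop:ext}.
\end{proof}

\end{document}
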